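\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\RRR}{\mathbf{R}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\Ypoints}{\mathcal{Y}}
\newcommand{\Zpoints}{\mathcal{Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sep}{\operatorname{Sep}}
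\newcommand{\Flat}{\operatorname{Flat}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title[A short proof for big Varchenko--Gelfand rings]
{A short proof of the structure theorem for big Varchenko--Gelfand rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\MMM$ be a conditional oriented matroid. Rhoades found a presentation and a no broken circuit basis for the graded big Varchenko--Gelfand ring of $\MMM$, and he decomposed this ring into graded Varchenko--Gelfand rings of contractions. We prove his theorem directly from the two covector axioms. An induction on an integer weight straightens monomials, and an induction on the ground set bounds the number of monomials which remain. The two results of Dorpalen-Barry, Proudfoot, and Wang on which the original proof rests are not assumed; they come out as by-products.
\end{abstract}

\maketitle

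\section{Introduction}
\label{sec:intro}

Let $\FF$ be any field. This note concerns a graded $\FF$-algebra whose dimension is the number of faces of a real hyperplane arrangement or, in general, the number of covectors of a conditional oriented matroid. Its structure was determined by Rhoades \cite[Thm.~4.14]{Rhoades}. We describe his theorem and then explain how its proof can be shortened.

\subsection{Topes and covectors}
Let $\III$ be a finite set. For a {\em signed set} $X : \III \to \{+,-,0\}$, write $\Supp(X)$ for the set of $i$ with $X(i) \neq 0$. The signed set $X \circ Y$ agrees with $X$ on $\Supp(X)$ and with $Y$ elsewhere, and $\Sep(X,Y)$ is the set of $i$ with $X(i) = -Y(i) \neq 0$. Following Bandelt, Chepoi, and Knauer \cite{BCK}, a {\em conditional oriented matroid} is a nonempty family $\MMM$ of signed sets, called {\em covectors}, with two properties.
\begin{enumerate}
\item[(FS)] For all $X,Y \in \MMM$ we have $X \circ -Y \in \MMM$.
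\item[(SE)] For all $X,Y \in \MMM$ and $i \in \Sep(X,Y)$, some $Z \in \MMM$ vanishes at $i$ and agrees with $X \circ Y$ outside $\Sep(X,Y)$.
\end{enumerate}
Axiom (FS) alone gives $X \circ Y = X \circ -(X \circ -Y) \in \MMM$. Covectors without zeros are {\em topes}, and they form the set $\TTT(\MMM)$. The model example comes from an arrangement and an open convex set: covectors are the sign vectors of the faces which meet the convex set, and topes correspond to chambers.

Varchenko and Gelfand \cite{VG} filtered the ring of functions on the chambers of an arrangement by degree in the Heaviside functions. Their presentation of this ring was carried over to oriented matroids by Gelfand and Rybnikov \cite{GR}, to cones by Dorpalen-Barry \cite{DB}, and to conditional oriented matroids by Dorpalen-Barry, Proudfoot, and Wang \cite{DPW}. Functions on all faces were also considered in \cite{VG,GR}, and Rhoades \cite{Rhoades} introduced the associated graded ring in that setting.

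\subsection{Orbit harmonics}
Given a finite set $\Zpoints$ in affine space, let $\II(\Zpoints)$ be its vanishing ideal. The top-degree components $\tau(f)$ of the nonzero $f \in \II(\Zpoints)$ generate an ideal $\gr \II(\Zpoints)$, and $\RRR(\Zpoints)$ denotes the quotient of the polynomial ring by this ideal. Since $\RRR(\Zpoints)$ is the associated graded ring of the algebra of functions $\Zpoints \to \FF$ filtered by degree,
\begin{equation}
\label{eq:dimension}
\dim \RRR(\Zpoints) = \# \Zpoints.
\end{equation}

Consider the polynomial rings
\[
\widehat{S} := \FF[y_i^+, y_i^-, z_i \,:\, i \in \III] \quad \text{and} \quad S := \FF[y_i^+,y_i^- \,:\, i \in \III].
\]
Regard a covector $X$ as the point whose coordinates $y_i^+, y_i^-, z_i$ are the indicators of $X(i) = +$, $X(i) = -$, $X(i) = 0$, respectively. These points make up the {\em big locus} $\Zpoints_\MMM$. The topes, with the coordinates $z_i$ dropped, make up the {\em small locus} $\Ypoints_\MMM$. The {\em graded big Varchenko--Gelfand ring} is the quotient $\RRR(\Zpoints_\MMM)$ of $\widehat{S}$, and the usual {\em graded Varchenko--Gelfand ring} is the quotient $\RRR(\Ypoints_\MMM)$ of $S$.

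\subsection{The structure theorem}
Rhoades's theorem (Theorem~\ref{thm:main} below) provides
\begin{itemize}
\item explicit generators for the ideal $\gr \II(\Zpoints_\MMM)$,
\item a monomial basis of $\RRR(\Zpoints_\MMM)$ indexed by the no broken circuit (NBC) sets of the contractions $\MMM^F$ at flats $F$, and
\item a graded isomorphism between $\RRR(\Zpoints_\MMM)$ and the direct sum of the $\RRR(\Ypoints_{\MMM^F})$, with degrees raised by $\codim(F)$.
\end{itemize}
The proof in \cite{Rhoades} passes through an intermediate quotient ring and a theory of filtrations indexed by posets. It also imports two results: the presentation of the small ring \cite[Thm.~1.6]{DPW} and the equality between the numbers of NBC sets and topes \cite[Prop.~4.2]{DPW}. The authors of \cite{DPW} identify the theory of circuits leading to this equality as the hardest part of their argument.

We keep the usual outline, followed in \cite{DB,Rhoades}, of checking relations, finding a spanning set, and counting. Two observations remove the rest.
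\begin{itemize}
\item Give $y_i^+$ weight $i$ and $z_i$ weight $0$. The circuit relations then lower weight, so the whole ring can be straightened at once, with no filtration. The small ring is handled by putting $z_i = 0$.
\item Only the inequality $\#\{\text{NBC sets}\} \leq \#\{\text{topes}\}$ is needed. It follows from a property of NBC sets which mentions only zeros of covectors. This property visibly passes to deletions and contractions, so circuits never have to be tracked through minors.
\end{itemize}
Apart from \eqref{eq:dimension}, the only outside input to Theorem~\ref{thm:main} is the textbook description of a matroid by its closure operator.

Several ingredients have precedents. The weight argument is a Gr\"obner-type reduction in the spirit of \cite{DB}. The linear forms $\tilde{y}_i$ below, and the use of composition to control their values, are from \cite{Rhoades}; the difference of two products in Lemma~\ref{lem:relations} adapts the circuit relation of \cite{VG}. Lemma~\ref{lem:cube} is close to known facts on shattering in conditional oriented matroids \cite{CKP}. For matroids, the description of NBC sets by closures behind Lemma~\ref{lem:admissible} is classical (see \cite{Bjorner}). The induction in Lemma~\ref{lem:count} is modeled on the deletion--contraction count of chambers \cite{Zaslavsky}, and these operations are used in \cite{DPW} as well.

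\subsection{Organization}
{\bf Section~\ref{sec:discrete}} bounds the number of NBC sets. {\bf Section~\ref{sec:big}} checks the relations, straightens monomials, and proves the theorem. {\bf Section~\ref{sec:filtration}}, which that proof does not use, recovers the filtration by flats and the equivariant decomposition of \cite{Rhoades}. {\bf Section~\ref{sec:example}} works out an example.

\section{Discrete geometry}
\label{sec:discrete}

From now on $\MMM$ is a conditional oriented matroid on a totally ordered set $\III$. The terminology is that of \cite{Rhoades}, except for Definition~\ref{def:admissible}.

\subsection{Flats and basic sets}
The {\em flats} of $\MMM$ are the zero sets $\Flat(X) := \III - \Supp(X)$ of its covectors, and $\LLL(\MMM)$ is the set of flats. The identity $\Flat(X \circ Y) = \Flat(X) \cap \Flat(Y)$ shows that a set $C$ which lies in some flat lies in a smallest flat $\overline{C}$. A set is {\em basic for $F$} if it is minimal among the sets with closure $F$. It is {\em nonbasic} if it is basic for no flat.

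The {\em contraction} $\MMM^F$ at a flat $F$ consists of the restrictions to $\III - F$ of the covectors which vanish on $F$. It is a conditional oriented matroid, because the covectors supplied by (FS) and (SE) vanish wherever both $X$ and $Y$ do. Its topes correspond to the covectors with zero set exactly $F$. So $\MMM^F$ has a tope, and
\begin{equation}
\label{eq:partition}
\# \MMM = \sum_{F \in \LLL(\MMM)} \# \TTT(\MMM^F).
\end{equation}
The first lemma is needed just to state the theorem.

\begin{lemma}
\label{lem:basic}
All basic sets for a flat $F$ have the same size, denoted $\codim(F)$. Each of them extends to a basic set for any flat $G \supseteq F$.
\end{lemma}

\begin{proof}
These are standard properties of bases, once we know that $A \mapsto \overline{A}$ is the closure operator of a matroid on $G$. By \cite[\S 1.4]{Oxley}, this amounts to the exchange property: for $A \cup \{i,j\} \subseteq G$, if $j \in \overline{A \cup \{i\}} - \overline{A}$ then $i \in \overline{A \cup \{j\}}$.

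If it fails, take covectors $X,Y$ vanishing on $A$ with $X(j) \neq 0 = Y(j)$ and $Y(i) \neq 0$. Then $X(i) \neq 0$ since $j \in \overline{A \cup \{i\}}$. We may assume $Y(i) = -X(i)$, replacing $Y$ if necessary by $W \circ -Y$ where $\Flat(W) = G$. Now (SE) gives a covector vanishing on $A \cup \{i\}$ but not at $j$, a contradiction.
\end{proof}

\subsection{Circuits}
Call a signed set $X$ {\em realized} if some covector agrees with $X$ on $\Supp(X)$. A {\em circuit} is an unrealized signed set which becomes realized whenever one or more of its nonzero entries are changed to $0$.\footnote{In \cite{DPW}, every signed set of strictly smaller support is required to be realized. Our proofs apply word for word with either convention.} A circuit $X$ is {\em symmetric} if $-X$ is a circuit too.

\begin{lemma}
\label{lem:cube}
If $C \subseteq \III$ contains the support of no circuit, then every function $X : C \to \{+,-,0\}$ is the restriction of a covector.
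\end{lemma}

\begin{proof}
We induct on the number of zeros of $X$. Every signed set supported in $C$ is realized, since an unrealized one of minimal support would be a circuit. This settles the case of no zeros. If $X(i) = 0$, induction gives two covectors which agree with $X$ on $C - \{i\}$ and have opposite nonzero signs at $i$. Apply (SE) to them at $i$.
\end{proof}

\subsection{NBC sets and topes}
For a nonempty set $C \subseteq \III$ put $C^\circ := C - \{\min C\}$. A set $N \subseteq \III$ is {\em NBC} if it contains neither $\Supp(X)$ for a circuit $X$ nor $\Supp(X)^\circ$ for a symmetric circuit $X$. These sets form the family $\NNN(\MMM)$. Write $N_{>i} := \{ j \in N \,:\, j > i\}$.

\begin{defn}
\label{def:admissible}
A set $N \subseteq \III$ is {\em admissible} for a family of signed sets if some member of the family vanishes on $N$ and, for every $i \in \III$, some member vanishes on $N_{>i}$ but not at $i$.
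\end{defn}

\begin{lemma}
\label{lem:admissible}
Every NBC set $N$ of $\MMM$ is admissible for $\MMM$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cube} gives a covector $W$ vanishing on $N$. Let $i \in \III$. If $W(i) \neq 0$, then $W$ is the covector required for $i$. Otherwise $W$ vanishes on $C := N_{>i} \cup \{i\}$, so $Y \mapsto W \circ -Y$ negates covectors on $C$. Any circuit $X$ supported in $C$ would therefore be symmetric, and it would satisfy $\Supp(X)^\circ \subseteq N$. Hence there is no such circuit, and Lemma~\ref{lem:cube} applied to $C$ gives the required covector.
\end{proof}

\begin{lemma}
\label{lem:count}
A (possibly empty) family $\MMM$ satisfying {\em (FS)} has at least as many topes as admissible sets.
\end{lemma}

\begin{proof}
We induct on $\# \III$, and may assume that an admissible set exists. If $\III = \varnothing$, both numbers are then $1$. Otherwise let $e := \max \III$. Admissibility at $i = e$ gives $W \in \MMM$ with $W(e) \neq 0$. The families
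\[
\MMM' := \{ Y|_{\III - \{e\}} \,:\, Y \in \MMM \} \quad \supseteq \quad \MMM'' := \{ Y|_{\III - \{e\}} \,:\, Y \in \MMM, \ Y(e) = 0 \}
\]
satisfy (FS). Let $N$ be admissible for $\MMM$. If $e \notin N$, then $N$ is admissible for $\MMM'$. If $e \in N$, then $e \in N_{>i}$ for all $i \neq e$, so $N - \{e\}$ is admissible for $\MMM''$. By induction, $\MMM$ has at most $\# \TTT(\MMM') + \# \TTT(\MMM'')$ admissible sets.

If $Y \in \MMM$ has no zeros outside $e$, then $Y \circ W$ and $Y \circ -W$ are topes which agree with $Y$ outside $e$, and they are distinct when $Y(e) = 0$. So each tope of $\MMM'$ extends to a tope of $\MMM$, and each tope of $\MMM''$ extends to two. This gives $\# \TTT(\MMM') + \# \TTT(\MMM'') \leq \# \TTT(\MMM)$.
\end{proof}

Together, the last two lemmas show that every conditional oriented matroid satisfies
\begin{equation}
\label{eq:count}
\# \NNN(\MMM) \leq \# \TTT(\MMM).
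\end{equation}

\section{The big locus}
\label{sec:big}

For $C \subseteq \III$, abbreviate $z_C := \prod_{i \in C} z_i$ and $y_C := \prod_{i \in C} y_i^+$. Choose any basic set $B(F)$ for each flat $F$, and put $\mathbf{z}_F := z_{B(F)}$. The proposed basis is
\[
\widehat{\NNN} := \{ \mathbf{z}_F \, y_N \,:\, F \in \LLL(\MMM), \ N \in \NNN(\MMM^F) \},
\]
where $\III - F$ inherits its order from $\III$.

\subsection{Relations}
The following is the ideal of \cite{Rhoades}, where it is defined in two stages.

\begin{defn}
\label{def:ideal}
The ideal $\widehat{I}_\MMM \subseteq \widehat{S}$ is generated by
\begin{enumerate}
\item the monomials of degree two in $y_i^+, y_i^-, z_i$, for each $i \in \III$;
\item $y_i^+ + y_i^- + z_i$, for each $i \in \III$;
\item $z_C$, for each nonbasic set $C$;
\item $z_B - z_{B'}$, for basic sets $B, B'$ of the same flat;
\item $\mathbf{z}_F \, y_i^+$ and $\mathbf{z}_F \, y_i^-$, for each flat $F$ and each $i \in F$;
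\item $\mathbf{z}_F \prod_{i \in C} y_i^{X(i)}$, for each flat $F$ and each circuit $X$ of $\MMM^F$, where $C = \Supp(X)$;
\item $\mathbf{z}_F \sum_{j \in C} \prod_{i \in C - \{j\}} \tilde{y}_i$, for each flat $F$ and each symmetric circuit $X$ of $\MMM^F$, where $C = \Supp(X)$, one set $\varnothing \subsetneq J \subsetneq C$ is chosen arbitrarily, and
\[
\tilde{y}_i := \begin{cases} y_i^{X(i)} + z_i & \text{if $i \in J$,} \\ y_i^{X(i)} & \text{if $i \in C - J$.} \end{cases}
\]
\end{enumerate}
\end{defn}

The sum in (7) is the elementary symmetric polynomial of degree $\# C - 1$ in the $\tilde{y}_i$. A set $J$ exists because $\MMM^F$ has a tope, which forces $\# C \geq 2$.

\begin{lemma}
\label{lem:relations}
We have $\widehat{I}_\MMM \subseteq \gr \II(\Zpoints_\MMM)$.
\end{lemma}

\begin{proof}
We exhibit each generator as the top component of a polynomial vanishing on $\Zpoints_\MMM$. For (1), a product of two different variables vanishes, and so does $u^2 - u$ for any variable $u$. For (2), use $y_i^+ + y_i^- + z_i - 1$.

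As a function, $z_C$ is zero if $C$ lies in no flat, and otherwise it is the indicator of the covectors vanishing on $\overline{C}$. Thus (4), (5), and (6) are homogeneous polynomials which vanish on $\Zpoints_\MMM$. For (3), use $z_C$ itself if $C$ lies in no flat, and otherwise use $z_C - z_B$ with $B \subsetneq C$ basic for $\overline{C}$.

For (7), we first show that $\mathbf{z}_F \prod_{i \in C} \tilde{y}_i$ vanishes. If not, some $Y \in \MMM^F$ agrees with $X$ on $C - J$ and has $Y(i) \in \{X(i),0\}$ for $i \in J$. Since $J \neq C$, some $Y' \in \MMM^F$ agrees with the circuit $X$ on $J$. Then $Y \circ Y'$ realizes $X$, which is impossible. Replacing $(X,J)$ by $(-X, C - J)$ turns the function $\tilde{y}_i$ into $1 - \tilde{y}_i$, so $\mathbf{z}_F \prod_{i \in C} (\tilde{y}_i - 1)$ vanishes too. Hence
\[
\mathbf{z}_F \Big( \prod_{i \in C} \tilde{y}_i - \prod_{i \in C} (\tilde{y}_i - 1) \Big) \in \II(\Zpoints_\MMM),
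\]
and the top component of this polynomial is (7).
\end{proof}

\subsection{Straightening}
The next lemma keeps track of a flat $F$ for use in Section~\ref{sec:filtration}. The theorem needs only its last sentence.

\begin{lemma}
\label{lem:span}
For each flat $F$, every multiple of $\mathbf{z}_F$ is congruent modulo $\widehat{I}_\MMM$ to a linear combination of elements $\mathbf{z}_G \, y_N \in \widehat{\NNN}$ with $G \supseteq F$. In particular, $\widehat{\NNN}$ spans $\widehat{S}/\widehat{I}_\MMM$.
\end{lemma}

\begin{proof}
Identify $\III$ with $1 < \cdots < n$. Use (2) to substitute $y_i^- = -y_i^+ - z_i$ everywhere. Give $y_i^+$ weight $i$ and $z_i$ weight $0$, and let the weight of a monomial be the sum of the weights of its factors. Each of $y_i^+, y_i^-, \tilde{y}_i$ is now $\pm y_i^+$ plus a multiple of $z_i$. The generators (6) and (7) therefore take the forms
\begin{equation}
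\label{eq:leading}
\mathbf{z}_F \, (\pm y_C + \text{terms of lower weight}) \quad \text{and} \quad \mathbf{z}_F \, (\pm y_{C^\circ} + \text{terms of lower weight}).
\end{equation}

We prove the claim for $\mathbf{z}_F \, m$, for all flats $F$ at once, by induction on the weight of the monomial $m$. By (1), (3), (4), and (5), the product $\mathbf{z}_F \, m$ is congruent either to $0$ or to some $\mathbf{z}_G \, y_N$, where $G \supseteq F$ is a flat, $N \subseteq \III - G$, and $y_N$ has the same weight as $m$. If $N \in \NNN(\MMM^G)$, we are done. Otherwise $N$ contains the set $C$ or $C^\circ$ from one of the relations \eqref{eq:leading} for $G$. That relation rewrites $\mathbf{z}_G \, y_N$ as a combination of products $\mathbf{z}_G \, m'$ with $m'$ of lower weight, and induction applies.

For the last sentence take $F = \overline{\varnothing}$, so that $\mathbf{z}_F = 1$.
\end{proof}

\subsection{The orbit harmonics quotients}
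The small ring is obtained by specializing the big one.

\begin{proposition}
\label{prop:small}
Suppose $\MMM$ has a tope. Setting every $z_i$ to $0$ gives an isomorphism
\[
\RRR(\Zpoints_\MMM)/(z_i \,:\, i \in \III) \xrightarrow{\ \sim \ } \RRR(\Ypoints_\MMM),
\]
and $\{ y_N \,:\, N \in \NNN(\MMM) \}$ descends to a basis of $\RRR(\Ypoints_\MMM)$.
\end{proposition}

\begin{proof}
The substitution $\rho : \widehat{S} \to S$ given by $z_i \mapsto 0$ sends $\II(\Zpoints_\MMM)$ into $\II(\Ypoints_\MMM)$, and $\rho(\tau(f))$ is either $0$ or $\tau(\rho(f))$. So the map is well defined, and it is onto. Since $\varnothing$ is a flat, $B(F)$ is nonempty for all other flats $F$. By Lemmas~\ref{lem:relations} and~\ref{lem:span}, the domain is thus spanned by the $y_N$ with $N \in \NNN(\MMM)$. By \eqref{eq:count}, there are at most $\# \TTT(\MMM) = \dim \RRR(\Ypoints_\MMM)$ of these. Both claims follow.
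\end{proof}

We write $V(-d)$ for the graded vector space $V$ with degrees raised by $d$.

\begin{theorem}[Rhoades \cite{Rhoades}]
\label{thm:main}
Let $\MMM$ be a conditional oriented matroid and $\FF$ a field. For any choice of the order on $\III$, the basic sets $B(F)$, and the sets $J$, we have $\widehat{I}_\MMM = \gr \II(\Zpoints_\MMM)$, the set $\widehat{\NNN}$ descends to a basis of $\RRR(\Zpoints_\MMM)$, and
\[
\RRR(\Zpoints_\MMM) \cong \bigoplus_{F \in \LLL(\MMM)} \RRR(\Ypoints_{\MMM^F})(-\codim(F))
\]
as graded vector spaces.
\end{theorem}

\begin{proof}
Applying \eqref{eq:dimension}, Lemma~\ref{lem:relations}, Lemma~\ref{lem:span}, \eqref{eq:count}, and \eqref{eq:partition} in turn gives
\[
\# \MMM = \dim \RRR(\Zpoints_\MMM) \leq \dim \widehat{S}/\widehat{I}_\MMM \leq \sum_F \# \NNN(\MMM^F) \leq \sum_F \# \TTT(\MMM^F) = \# \MMM.
\]
Equality holds throughout, so the two ideals coincide and $\widehat{\NNN}$ is a basis. By Proposition~\ref{prop:small}, the $y_N$ with $N \in \NNN(\MMM^F)$ form a basis of $\RRR(\Ypoints_{\MMM^F})$. Sending them to the basis elements $\mathbf{z}_F \, y_N$ raises degree by $\codim(F)$ and gives the isomorphism.
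\end{proof}

\begin{remark}
Suppose $\MMM$ has a tope. Proposition~\ref{prop:small} shows that $\# \NNN(\MMM) = \# \TTT(\MMM)$. With Theorem~\ref{thm:main}, it also shows that $\gr \II(\Ypoints_\MMM)$ is generated by (1), (2), and the cases $F = \varnothing$ of (6) and (7), with all $z_i$ set to $0$. These are the two results of \cite{DPW} used in \cite{Rhoades}.
\end{remark}

\section{The filtration by flats}
\label{sec:filtration}

Rhoades also realizes the summands in Theorem~\ref{thm:main} as subquotients. We deduce this from the basis. Put $R := \RRR(\Zpoints_\MMM)$, and for a flat $F$ define the ideals
\[
R_{\geq F} := \mathbf{z}_F R \quad \text{and} \quad R_{> F} := \sum_{G \supsetneq F} \mathbf{z}_G R.
\]
By (4) these do not depend on the choice of basic sets. By Lemma~\ref{lem:basic}, $\mathbf{z}_F$ divides $\mathbf{z}_G$ in $R$ when $F \subseteq G$, so $R_{>F} \subseteq R_{\geq F}$.

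\begin{corollary}[\cite{Rhoades}]
\label{cor:subquotient}
Multiplication by $\mathbf{z}_F$ induces a graded isomorphism
\[
\RRR(\Ypoints_{\MMM^F})(-\codim(F)) \xrightarrow{\ \sim \ } R_{\geq F}/R_{> F}.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:span} and Theorem~\ref{thm:main}, the elements $\mathbf{z}_G \, y_N \in \widehat{\NNN}$ with $G \supseteq F$ form a basis of $R_{\geq F}$, and those with $G \supsetneq F$ form a basis of $R_{>F}$. Since $\mathbf{z}_F \, \II(\Zpoints_{\MMM^F}) \subseteq \II(\Zpoints_\MMM)$, multiplication by $\mathbf{z}_F$ defines a map $\RRR(\Zpoints_{\MMM^F}) \to R_{\geq F}$. For $i \notin F$, relations (3) and (4) give $\mathbf{z}_F \, z_i \in R_{>F}$. By Proposition~\ref{prop:small} we obtain a map $\RRR(\Ypoints_{\MMM^F}) \to R_{\geq F}/R_{>F}$, and it takes the basis $\{y_N\}$ to the basis $\{\mathbf{z}_F \, y_N\}$.
\end{proof}

\begin{corollary}[\cite{Rhoades}]
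Let $\Gamma$ be a group of signed permutations of $\III$ preserving $\MMM$, with $\# \Gamma \neq 0$ in $\FF$, and let $\Gamma_F$ be the stabilizer of $F$. As graded $\Gamma$-modules,
\[
R \cong \bigoplus_{[F] \in \LLL(\MMM)/\Gamma} \Ind_{\Gamma_F}^{\Gamma} \RRR(\Ypoints_{\MMM^F})(-\codim(F)).
\]
\end{corollary}

\begin{proof}
In $R$ we have $w \cdot \mathbf{z}_F = \mathbf{z}_{w F}$ for $w \in \Gamma$, so the map of Corollary~\ref{cor:subquotient} is $\Gamma_F$-equivariant. Let $R^{(k)}$ be the sum of the $R_{\geq F}$ with $\codim(F) \geq k$. The bases just described show that $R^{(k)}/R^{(k+1)}$ is the direct sum of the $R_{\geq F}/R_{>F}$ with $\codim(F) = k$, and $\Gamma$ permutes these summands as it permutes flats. Maschke's theorem splits the chain $R = R^{(0)} \supseteq R^{(1)} \supseteq \cdots$ in each degree.
\end{proof}

\section{Three lines: An example}
\label{sec:example}

Let $\MMM$ come from the braid arrangement in $\RR^3$, with $1,2,3$ indexing the linear forms $x_1 - x_2$, $x_2 - x_3$, $x_3 - x_1$. Modulo its center, this arrangement consists of three concurrent lines. The circuits are $\pm(+,+,+)$, and the flats are $\varnothing$, the three singletons, and $\{1,2,3\}$. Write $y_i$ for $y_i^+$ and take $B(\{1,2,3\}) = \{1,2\}$. Grouped by flat, the basis $\widehat{\NNN}$ is
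\[
1, \ y_1, \ y_2, \ y_3, \ y_1 y_2, \ y_1 y_3; \qquad z_1, \ z_1 y_2; \qquad z_2, \ z_2 y_1; \qquad z_3, \ z_3 y_1; \qquad z_1 z_2.
\]
It has one element for each of the $13$ faces, and the Hilbert series is $1 + 6q + 6q^2$.

Let us straighten the monomial $y_2 y_3$, of weight $5$. Relation (7) for $F = \varnothing$, $X = (+,+,+)$, and $J = \{3\}$ gives
\[
y_2 y_3 \equiv - y_1 y_3 - y_1 y_2 - z_3 y_2 - z_3 y_1,
\]
with terms of weights $4,3,2,1$. Only $z_3 y_2$ lies outside $\widehat{\NNN}$. Relation (7) for $F = \{3\}$, $X = (+,+)$, and $J = \{1\}$ gives $z_3 y_2 \equiv - z_3 y_1 - z_1 z_3$, and (4) gives $z_1 z_3 \equiv z_1 z_2$. Therefore
\[
y_2 y_3 \equiv - y_1 y_3 - y_1 y_2 + z_1 z_2.
\]
Putting $z_i = 0$ leaves the familiar three-term relation of the small ring.

\end{document}
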